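# The natural symmetric imprimitivity theorem is unique up to a character

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Huef, Kaliszewski, Raeburn and Williams proved that the symmetric imprimitivity bimodules for commuting proper actions of $H$ and $K$ form a natural isomorphism between the functors $A\mapsto A^H\rtimes_r K$ and $A\mapsto A^K\rtimes_r H$. We determine all natural transformations between these functors. They correspond bijectively to the equivalence classes of unitary representations of $H\times K$, and the natural isomorphisms correspond to the characters. We extend this to saturated actions and arbitrary correspondence crossed-product functors, and give a necessary and sufficient condition for a natural Morita equivalence to exist. In particular, full and reduced crossed products can be mixed only when one of the groups is amenable. The groups are arbitrary locally compact groups.

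## 1. Introduction

### 1.1. Setting and known results

For a locally compact group $G$, let $\mathbf C(G)$ be the category whose objects are $G$-$C^*$-algebras and whose morphisms are isomorphism classes of equivariant correspondences [9]. Its isomorphisms are the equivariant imprimitivity bimodules. Write $\mathbf C=\mathbf C(\{e\})$.

Let $H$ and $K$ have commuting proper right actions on a nonempty locally compact Hausdorff space $T$. The action of $H\times K$ need not be proper. Consider $(H\times K)$-algebras $A$ with an equivariant nondegenerate homomorphism $\phi:C_0(T)\to\mathcal M(A)$. Let $\mathbf S_T$ be the category of those pairs $(A,\phi)$ that are saturated for both $H$ and $K$ (see §5), with the morphisms of $\mathbf C(H\times K)$. If $H$ and $K$ act freely, every pair is saturated, and $\mathbf S_T$ is the semi-comma category of [12].

The symmetric imprimitivity theorem goes back to Green, Rieffel, Kasparov and Raeburn; see [17, Chapter 4]. An Huef, Raeburn and Williams [13] extended it to Rieffel's generalized fixed-point algebras [15]. The strongest naturality results for it that I know of are the following.

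* **An Huef, Kaliszewski, Raeburn and Williams** [12, Theorem 4.1]. If $H$ and $K$ act freely, the bimodules $X(A)$ of [13] form a natural isomorphism between the functors $A\mapsto A^H\rtimes_rK$ and $A\mapsto A^K\rtimes_rH$ from $\mathbf S_T$ to $\mathbf C$.
* **Buss and Echterhoff** [4] extended this to saturated actions, to full crossed products, and to certain compatible choices of the exotic norms of Kaliszewski, Landstad and Quigg.

There are also later symmetric imprimitivity theorems in other settings, such as [8] and [6]. All of these results construct a particular equivalence. Here we determine all natural equivalences and decide when there are none. To my knowledge, the three theorems below are new, apart from the known existence statements that Theorem B contains.

### 1.2. Results

If $V$ is a unitary representation of $H\times K$, then $V\otimes A$ with the diagonal action is an endomorphism of $A$ in $\mathbf S_T$. For a character $\chi$ of a group, $[\hat\chi]$ denotes the correspondence given by the automorphism $f\mapsto\chi f$ of a crossed product by that group.

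**Theorem A.** *Suppose $H$ and $K$ act freely and properly on $T$. Put $L(A)=A^H\rtimes_rK$ and $R(A)=A^K\rtimes_rH$. For a unitary representation $V$ of $H\times K$, put*
$$X^V(A)=L(V\otimes A)\otimes_{L(A)}X(A).$$

1. *The map $V\mapsto X^V$ is a bijection from the equivalence classes of unitary representations of $H\times K$ onto the natural transformations $L\Rightarrow R$.*
2. *$X^V$ is a natural isomorphism if and only if $\dim V=1$. Thus the natural isomorphisms are exactly*
$$[\hat\chi_K]\otimes X(A)\otimes[\hat\chi_H],$$
*for continuous characters $\chi_H:H\to\mathbb T$ and $\chi_K:K\to\mathbb T$, and these are pairwise distinct.*

So $X$ is the only natural isomorphism precisely when $H$ and $K$ have dense commutator subgroups.

Next we allow arbitrary correspondence crossed-product functors in the sense of Buss, Echterhoff and Willett [5]. These include the full crossed product $\rtimes_u$, the reduced crossed product $\rtimes_r$, the functors used in [4], and the minimal exact correspondence functor. Say that such functors $\mu$ for $H$ and $\nu$ for $K$ **commute** if
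$$(A\rtimes_\mu H)\rtimes_\nu K\quad\text{and}\quad (A\rtimes_\nu K)\rtimes_\mu H$$
are the same quotient of $A\rtimes_u(H\times K)$ for every $(H\times K)$-algebra $A$. Write $A^H_\mu$ for the $\mu$-fixed-point algebra of [3].

**Theorem B.** *Suppose $H$ and $K$ act properly, but not necessarily freely, on $T$. Let $\mu,\mu'$ be correspondence functors for $H$, and let $\nu,\nu'$ be correspondence functors for $K$. On $\mathbf S_T$, put*
$$L(A)=A^H_\mu\rtimes_\nu K,\qquad R(A)=A^K_{\nu'}\rtimes_{\mu'}H.$$

1. *$L$ and $R$ are naturally isomorphic if and only if $\mu=\mu'$, $\nu=\nu'$, and $\mu$ and $\nu$ commute. In that case there is a canonical natural isomorphism $X$, and both conclusions of Theorem A hold.*
2. *The pairs $(u,u)$ and $(r,r)$ always commute. If $H$ or $K$ is amenable, every pair commutes.*
3. *If neither $H$ nor $K$ is amenable, the pairs $(u,r)$ and $(r,u)$ do not commute.*

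This settles all sixteen ways of choosing full or reduced norms. A natural Morita equivalence exists exactly when the same choice is made in every position that belongs to a non-amenable group. For two non-amenable groups we do not list the commuting pairs of exotic functors.

The classification comes from a Yoneda-type theorem for a single group. All tensor products of $C^*$-algebras are minimal.

Let $C,D$ be $G$-algebras and let $\mu,\nu$ be correspondence functors for $G$. Define $F_{C,\mu}:\mathbf C(G)\to\mathbf C$ by $F_{C,\mu}(A)=(C\otimes A)\rtimes_\mu G$. For an equivariant $C$–$D$ correspondence $V$, put
$$E^V_A=(V\otimes A)\rtimes_\nu G.$$
Call $V$ **admissible** if, for every $A$, the left action of $C_c(G,C\otimes A)$ on $E^V_A$ is bounded for the $\mu$-norm. This is automatic if $\mu=\nu$ or $\mu=u$.

**Theorem C.** *For every locally compact group $G$, the map $V\mapsto E^V$ is a bijection from the isomorphism classes of admissible equivariant $C$–$D$ correspondences onto the natural transformations $F_{C,\mu}\Rightarrow F_{D,\nu}$. It takes balanced tensor products to compositions.*

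In particular, $C$ and $D$ are equivariantly Morita equivalent if and only if $(C\otimes A)\rtimes_rG$ and $(D\otimes A)\rtimes_rG$ are Morita equivalent naturally in $A$. This is a converse to the Morita invariance of crossed products [7]. Corollary 5.2 gives an application to Raeburn's theorem for induced algebras.

The main difficulty is that morphisms are isomorphism classes. Naturality therefore provides an unspecified unitary for each morphism, with no coherence between these unitaries. Arguments with universal objects, such as Bergman's characterization of inner automorphisms [2], assume this coherence. Proposition 3.2 shows that the coherence we need can always be arranged.

## 2. Conventions

A *correspondence* from $A$ to $B$ is a right Hilbert $B$-module with a nondegenerate left action of $A$. The dual of an imprimitivity bimodule $Y$ is written $Y^*$. Unitary representations are strongly continuous.

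In [12], correspondences are also required to be full. Our proofs work unchanged in that convention. The classification invokes naturality only for nondegenerate homomorphisms and imprimitivity bimodules, and $V$ is full exactly when all $E^V_A$ are full (see (4.2)). The only effect on Theorem A is to exclude $V=0$.

An **arrow** $\gamma:A\to B$ between $G$-algebras is a nondegenerate equivariant homomorphism $A\to\mathcal M(B)$. It defines a morphism of $\mathbf C(G)$. The unique arrow $\mathbb C\to A$ is denoted $\iota_A$. Nondegenerate homomorphisms are extended to multiplier algebras without change of notation.

A **correspondence functor** $\mu$ for $G$ assigns to each $G$-algebra $A$ a completion $A\rtimes_\mu G$ of $C_c(G,A)$, in a $C^*$-norm between the reduced and full norms, subject to the following condition [5]. For every equivariant $A$–$B$ correspondence $(Y,v)$, the covariant pair $(a\otimes1,\ v_g\otimes i_G(g))$ on
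$$Y\rtimes_\mu G:=Y\otimes_B(B\rtimes_\mu G)$$
integrates to an action of $A\rtimes_\mu G$. Then $\rtimes_\mu G$ is a functor $\mathbf C(G)\to\mathbf C$, and arrows induce nondegenerate homomorphisms.

**Lemma 2.1.** *Let $G$ act trivially on a locally compact space $\Omega$ and on a Hilbert space $\mathcal H\neq0$. Then canonically*
$$C_0(\Omega,A)\rtimes_\mu G=C_0(\Omega,A\rtimes_\mu G),\qquad (A\otimes\mathcal K(\mathcal H))\rtimes_\mu G=(A\rtimes_\mu G)\otimes\mathcal K(\mathcal H).$$

*Proof.* Constant functions give an arrow $A\to C_0(\Omega,A)$. Together with the central copy of $C_0(\Omega)$, it induces a surjection $C_0(\Omega)\otimes(A\rtimes_\mu G)\to C_0(\Omega,A)\rtimes_\mu G$. Its composition with $\mathrm{ev}_y\rtimes_\mu G$ is evaluation at $y$, so it is injective. For the second identity, apply the functor to the imprimitivity bimodule $A\otimes\mathcal H$. ∎

Let $S=C_0(G)$ with the left translation action. The right translations $(\mathrm{rt}_sf)(t)=f(ts)$ are arrows $S\to S$. Write $\lambda$ and $\rho$ for the regular representations, and $m$ for multiplication, on $L^2(G)$.

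We use the **Stone–von Neumann theorem** in the following form (see [17, Theorem 4.24], after untwisting the action on $D$). For a $G$-algebra $(D,\delta)$, the formulas
$$((d\otimes f)\xi)(t)=f(t)\delta_t^{-1}(d)\xi(t),\qquad (i_G(g)\xi)(t)=\xi(g^{-1}t)$$
identify $(D\otimes S)\rtimes_uG$ with $\mathcal K(L^2(G,D))$. This is a regular representation, so all crossed-product norms agree for $D\otimes S$.

## 3. Making natural transformations strict

In §§3–4, $G$ is an arbitrary locally compact group.

Suppose the left action of $F_{C,u}(B)$ on a correspondence $E_B$ factors through $F_{C,\mu}(B)$. Then $F_{C,u}(Y)\otimes E_B\cong F_{C,\mu}(Y)\otimes E_B$ for every equivariant $A$–$B$ correspondence $Y$. Hence the natural transformations out of $F_{C,\mu}$ are exactly those out of $F_{C,u}$ whose left actions factor through $F_{C,\mu}$. It therefore suffices to prove the bijection in Theorem C for $\mu=u$. Put
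$$F=F_{C,u},\qquad F'=F_{D,\nu}.$$

Both $A$ and $F(\mathbb C)$ map into $\mathcal M(F(A))$, and their products span a dense subspace of $F(A)$. So an operator intertwines two nondegenerate actions of $F(A)$ exactly when it intertwines the associated actions of $A$ and of $F(\mathbb C)$.

### 3.1. Base change

For a Hilbert $F'(\mathbb C)$-module $N$, put
$$N_A=N\otimes_{F'(\iota_A)}F'(A).$$
An arrow $\gamma:A\to B$ identifies $N_A\otimes_{F'(\gamma)}F'(B)$ with $N_B$, by $(n\otimes x)\otimes y\mapsto n\otimes F'(\gamma)(x)y$. For two such modules $N,N'$, the map $W\mapsto W\otimes1$ therefore defines
$$\gamma_*:\mathcal L(N_A,N'_A)\to\mathcal L(N_B,N'_B).$$
An invariant multiplier $b\in\mathcal M(A)$ commutes with the image of $F'(\mathbb C)$. It thus defines an operator $\ell(b)$ on $N_A$ by $\ell(b)(n\otimes x)=n\otimes bx$.

We need four facts.

**(B1)** The map $\gamma_*$ preserves products and adjoints, and is strongly continuous on bounded sets. We have $(\gamma'\gamma)_*=\gamma'_*\gamma_*$ and $\gamma_*\ell(b)=\ell(\gamma(b))$. Also $\gamma_*(W_0\otimes1)=W_0\otimes1$ for $W_0\in\mathcal L(N,N')$.

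**(B2)** If $\gamma$ is an equivariant automorphism, then
$$\gamma_*W=(1\otimes F'(\gamma))\,W\,(1\otimes F'(\gamma))^{-1}.$$
If $z$ is an invariant unitary multiplier, then $(\operatorname{Ad}z)_*W=\ell(z)W\ell(z)^*$.

Both facts are checked on elementary tensors. For the last assertion, note that $1\otimes F'(\operatorname{Ad}z)$ is the map $\xi\mapsto\ell(z)\xi z^*$, and that $W$ commutes with right multiplication.

**(B3)** Let $\Omega$ be compact with trivial action, let $Q=C(\Omega,B)$, and let $W\in\mathcal L(N_Q,N'_Q)$. Then $y\mapsto(\mathrm{ev}_y)_*W$ is strongly continuous and determines $W$.

Indeed, $F'(Q)=C(\Omega,F'(B))$ by Lemma 2.1. Hence $N_Q=C(\Omega,N_B)$, likewise for $N'$, and $(W\xi)(y)=((\mathrm{ev}_y)_*W)\,\xi(y)$. Apply this to constant functions $\xi$.

For the last fact, let $J$ be a $G$-algebra, let $P=J^+$ be obtained by adjoining a unit, and let $\varepsilon:P\to\mathbb C$ be the quotient map. Call a sequence of arrows $\psi_k:P\to B$ **null** if $\|\psi_k(x)\|\to0$ for all $x\in J$. Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$ be the one-point compactification.

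**(B4)** A null sequence defines an arrow $\Psi:P\to C(\overline{\mathbb N},B)$ with $\mathrm{ev}_k\Psi=\psi_k$ for $k\in\mathbb N$ and $\mathrm{ev}_\infty\Psi=\iota_B\varepsilon$.

This holds because $\psi_k(x)\to\varepsilon(x)1$ in norm for every $x\in P$.

### 3.2. Models

Fix a natural transformation $E:F\Rightarrow F'$, and a correspondence $N$ representing $E_{\mathbb C}$. Then $F(\mathbb C)$ acts on each $N_A$ through the first tensor factor.

A **model** for $A$ is a nondegenerate homomorphism $\pi:A\to\mathcal L(N_A)$ with the following property: there is a unitary of Hilbert modules $E_A\to N_A$ that intertwines the actions of $F(\mathbb C)$ and carries the action of $A$ to $\pi$. A model thus makes $N_A$ into a correspondence isomorphic to $E_A$.

**Lemma 3.1.** *If $\pi$ is a model for $A$ and $\gamma:A\to B$ is an arrow, there is a model $\pi'$ for $B$ with $\pi'\circ\gamma=\gamma_*\circ\pi$ on $\mathcal M(A)$. In particular, every $G$-algebra has a model.*

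*Proof.* Naturality for $\gamma$ gives unitaries
$$E_B\cong E_A\otimes_{F'(\gamma)}F'(B)\cong N_A\otimes_{F'(\gamma)}F'(B)=N_B.$$
They intertwine the actions of $F(A)$, which acts on $E_B$ through $F(\gamma)$. They therefore intertwine the actions of $F(\mathbb C)$ and of $\mathcal M(A)$. Let $\pi'$ be the action of $B$ transported from $E_B$.

For the last assertion, start with the scalar model for $\mathbb C$ and take $\gamma=\iota_B$. ∎

The model $\pi'$ depends on $\gamma$. The next result removes this dependence.

**Proposition 3.2.** *Let $\mathcal A$ be a finite set of $G$-algebras. There are models $\pi_A$, for $A\in\mathcal A$, such that*
$$\pi_B\circ\gamma=\gamma_*\circ\pi_A\tag{3.1}$$
*for all $A,B\in\mathcal A$ and all arrows $\gamma:A\to B$.*

*Proof.* Put $J=\bigoplus_{A\in\mathcal A}c_0(\mathbb N,A)$ and $P=J^+$. Let $e^A_n:P\to A$ be the arrow extending the projection of $J$ onto the $n$th copy of $A$. The sequence $(e_n^A)_n$ is null, and $e_n^A(J)=A$. Fix one model $p$ for $P$.

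*Claim.* For every null sequence $\psi_k:P\to B$ there are models $\pi'_k$ for $B$, indexed by $k\in\overline{\mathbb N}$, such that
$$\pi'_k\circ\psi_k=(\psi_k)_*\circ p\quad(k\in\mathbb N),\qquad \pi'_k(b)\to\pi'_\infty(b)\ \text{strongly}\quad(b\in\mathcal M(B)).$$

To prove this, let $\Psi:P\to Q=C(\overline{\mathbb N},B)$ be as in (B4). By Lemma 3.1, there is a model $q$ for $Q$ with $q\circ\Psi=\Psi_*\circ p$. By the same lemma, there are models $\pi'_k$ for $B$ with $\pi'_k\circ\mathrm{ev}_k=(\mathrm{ev}_k)_*\circ q$ on $\mathcal M(Q)$. Composing with $\Psi$ gives the first assertion. Applying (B3) to $q(1\otimes b)$ gives the second. This proves the claim.

For each $A\in\mathcal A$, apply the claim to $(e^A_n)_n$. We obtain models $\pi^A_n$ and $\pi_A$ with
$$\pi^A_n\circ e^A_n=(e^A_n)_*\circ p,\qquad \pi^A_n(a)\to\pi_A(a)\ \text{strongly}.\tag{3.2}$$
We show that these $\pi_A$ satisfy (3.1).

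Let $\gamma:A\to B$ be an arrow between members of $\mathcal A$. The interlaced sequence
$$\psi_{2n}=\gamma\circ e^A_n,\qquad\psi_{2n+1}=e^B_n$$
is null. Let $\pi'_k$ be models given by the claim for this sequence.

For odd indices, (3.2) gives $\pi'_{2n+1}\circ e^B_n=\pi^B_n\circ e^B_n$. Since $e_n^B(J)=B$, we get $\pi'_{2n+1}=\pi^B_n$. Taking limits gives $\pi'_\infty=\pi_B$.

For even indices,
$$\pi'_{2n}\circ\gamma\circ e^A_n=\gamma_*\circ(e^A_n)_*\circ p=\gamma_*\circ\pi^A_n\circ e^A_n.$$
Hence $\pi'_{2n}(\gamma(a))=\gamma_*(\pi^A_n(a))$ for $a\in A$. Taking strong limits and using (B1) gives $\pi_B(\gamma(a))=\gamma_*(\pi_A(a))$. ∎

Let $I=C[-1,1]$ with the trivial action.

**Lemma 3.3.** *In Proposition 3.2, suppose that $\mathbb C,I\in\mathcal A$. Then $\pi_B(b)=\ell(b)$ for every $B\in\mathcal A$ and every invariant $b\in\mathcal M(B)$.*

*Proof.* For $f\in I$ and $y\in[-1,1]$, equation (3.1) gives
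$$(\mathrm{ev}_y)_*\pi_I(f)=f(y)1=(\mathrm{ev}_y)_*\ell(f).$$
So $\pi_I=\ell$ by (B3).

By linearity, we may assume that $b$ is a self-adjoint contraction. Then $\gamma(f)=f(b)$ defines an arrow $I\to B$. For $f_0(y)=y$ we obtain
$$\pi_B(b)=\gamma_*\pi_I(f_0)=\gamma_*\ell(f_0)=\ell(b).\qquad∎$$

## 4. Proof of Theorem C

Let $\kappa$ and $\delta$ be the actions on $C$ and $D$, and let $(V,v)$ be an equivariant $C$–$D$ correspondence. For an equivariant $A$–$B$ correspondence $Y$, we have
$$(V\otimes A)\otimes_{D\otimes A}(D\otimes Y)\cong V\otimes Y\cong(C\otimes Y)\otimes_{C\otimes B}(V\otimes B).$$
Taking crossed products shows that $E^V$ is natural.

Concretely,
$$E^V_A=V\otimes_DF'(A).\tag{4.1}$$
Here $c\in C$ acts by $c\otimes1$, and $g\in G$ acts by $v_g\otimes i_G(g)$. An element $a\in A$ acts by $\pi^V_A(a)(x\otimes y)=x\otimes ay$.

Put $N^V=E^V_{\mathbb C}$. Then (4.1) identifies $E^V_A$ with $N^V_A$. The homomorphisms $\pi^V_A$ satisfy (3.1) for all arrows, and $\pi^V_A(b)=\ell(b)$ for invariant $b$.

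### 4.1. Recovering $V$

Let $G$ act on $F(S)$ and $F'(S)$ by $F(\mathrm{rt}_s)$ and $F'(\mathrm{rt}_s)$. Let it act on $E^V_S$, and on any module $N_S$, by $1\otimes F'(\mathrm{rt}_s)$. These actions are strongly continuous. By (B2), an operator $W:N_S\to N'_S$ is equivariant exactly when $(\mathrm{rt}_s)_*W=W$ for all $s$.

**Lemma 4.1.** *The map $V\mapsto E^V_S$ is a bijection from the isomorphism classes of equivariant $C$–$D$ correspondences onto those of equivariant $F(S)$–$F'(S)$ correspondences.*

*Proof.* On $Y_V=L^2(G,V)$, define
$$((c\otimes f)\xi)(t)=f(t)\kappa_t^{-1}(c)\xi(t),\qquad(i_G(g)\xi)(t)=\xi(g^{-1}t),$$
$$(\rho^V_s\xi)(t)=\Delta(s)^{1/2}v_s(\xi(ts)).$$
The maps $\rho_s^V$ commute with $C$ and $i_G(G)$, and they implement $\mathrm{rt}_s$ on $S$. So $(Y_V,\rho^V)$ is an equivariant $F(S)$–$D$ correspondence.

Applied to the identity correspondences of $C$ and $D$, this construction gives an equivariant $F(S)$–$C$ correspondence $Y_C$ and an equivariant $F'(S)$–$D$ correspondence $Y_D$. Both are imprimitivity bimodules, by the Stone–von Neumann theorem.

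Consider the maps
$$Y_C\otimes_CV\to Y_V,\qquad \xi\otimes x\mapsto\big(t\mapsto\xi(t)x\big),$$
$$E^V_S\otimes_{F'(S)}Y_D=V\otimes_DY_D\to Y_V,\qquad x\otimes\eta\mapsto\big(t\mapsto v_t^{-1}(x)\eta(t)\big).$$
They preserve inner products and have dense range. Substituting the formulas above shows that they intertwine the left actions and the group actions. Hence, equivariantly,
$$E^V_S\cong Y_C\otimes_CV\otimes_DY_D^*.\tag{4.2}$$
The lemma follows because $Y_C$ and $Y_D$ are isomorphisms in $\mathbf C(G)$. ∎

### 4.2. Injectivity

One commutative algebra suffices to distinguish the transformations $E^V$. Let $P_0=c_0(\mathbb N,S)^+$.

**Proposition 4.2.** *If $E^V_{P_0}\cong E^{V'}_{P_0}$ as correspondences, then $V\cong V'$ as equivariant correspondences.*

*Proof.* Let $W:N^V_{P_0}\to N^{V'}_{P_0}$ be an isomorphism. Let $e_n:P_0\to S$ be the coordinate arrows. By (B1), the unitary $(e_n)_*W$ intertwines the actions of $F(\mathbb C)$. It also intertwines $\pi^V_S\circ e_n$ with $\pi_S^{V'}\circ e_n$. Since the range of $e_n$ contains $S$, it is an isomorphism of correspondences $E^V_S\to E^{V'}_S$.

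By (B4) and (B3), these unitaries converge strongly to the unitary $W_\infty=(\iota_S\varepsilon)_*W$. So $W_\infty$ is also an isomorphism of correspondences. It is equivariant because $\mathrm{rt}_s\circ\iota_S=\iota_S$. Now apply Lemma 4.1. ∎

### 4.3. Surjectivity

**Proposition 4.3.** *Let $E:F\Rightarrow F'$ be natural, and let $A_1,\dots,A_n$ be $G$-algebras. There is an equivariant $C$–$D$ correspondence $V$ with $E_{A_i}\cong E^V_{A_i}$ for all $i$.*

*Proof.* Put $B_i=A_i\otimes\mathcal K(L^2G)$, where $G$ acts on the second factor by $\operatorname{Ad}\lambda$. The module $A_i\otimes L^2(G)$ is an isomorphism from $B_i$ to $A_i$ in $\mathbf C(G)$. Since $E$ and $E^V$ are both natural, it suffices to find $V$ with $E_{B_i}\cong E^V_{B_i}$ for all $i$.

Apply Proposition 3.2 to $\mathcal A=\{\mathbb C,I,S,B_1,\dots,B_n\}$.

*Step 1: constructing $V$.* The maps $1\otimes F'(\mathrm{rt}_s)$ on $N_S$ commute with $F(\mathbb C)$. By (3.1) and (B2), they conjugate $\pi_S(f)$ to $\pi_S(\mathrm{rt}_sf)$. Thus $(N_S,\pi_S)$ is an equivariant $F(S)$–$F'(S)$ correspondence.

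Lemma 4.1 gives $V$ and an isomorphism of correspondences $W:N_S\to N^V_S$ with
$$(\mathrm{rt}_s)_*W=W\qquad(s\in G).\tag{4.3}$$

*Step 2: transporting $W$.* Fix $i$, write $(A,\alpha)$ for $A_i$, and put $B=B_i$. Let $j=1\otimes m:S\to B$, which is an arrow. The unitary
$$U=j_*W:N_B\to N^V_B$$
intertwines the actions of $F(\mathbb C)$. It remains to show that
$$\mathcal E=\{b\in\mathcal M(B):U\pi_B(b)U^*=\pi^V_B(b)\}$$
contains $B$. The set $\mathcal E$ is a $C^*$-subalgebra, and it is closed under strict limits of bounded nets. By (3.1) for $j$, it contains $j(S)$.

Suppose $z\in\mathcal M(B)$ is an invariant unitary with $\operatorname{Ad}z\circ j=j\circ\mathrm{rt}_s$ for some $s$. Then (B2) and (4.3) give
$$\ell(z)U\ell(z)^*=(\operatorname{Ad}z\circ j)_*W=j_*(\mathrm{rt}_s)_*W=U.$$
By Lemma 3.3, it follows that $z\in\mathcal E$.

*Step 3: generating $B$.* The last observation applies to $z=1\otimes\rho_s$. Integrating strictly, we get $1\otimes\rho(\varphi)\in\mathcal E$ for all $\varphi\in C_c(G)$.

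For $a\in A^+$, let $\tilde a\in\mathcal M(B)$ be multiplication by the function $t\mapsto\alpha_t(a)$. This multiplier is invariant and commutes with $j(S)$. If $a$ is unitary, the observation applies to $\tilde a$ with $s=e$. By linearity, $\tilde a\in\mathcal E$ for all $a\in A$.

The functions $t\mapsto f(t)\alpha_t(a)$, with $f\in S$ and $a\in A$, span a dense subspace of $C_0(G,A)$. The operators $m(f)\rho(\varphi)$ span a dense subspace of $\mathcal K(L^2G)$. So the products $\tilde a\,j(f)\,(1\otimes\rho(\varphi))$ span a dense subspace of $B$; these are the generators familiar from Imai–Takai duality. Therefore $B\subseteq\mathcal E$. ∎

*Proof of Theorem C.* Injectivity is Proposition 4.2.

Given $E$, use Proposition 4.3 to choose $V$ with $E_{P_0}\cong E^V_{P_0}$. For any $A$, the same proposition gives $V'$ with $E_A\cong E_A^{V'}$ and $E_{P_0}\cong E^{V'}_{P_0}$. By Proposition 4.2, $V'\cong V$. Hence $E_A\cong E^V_A$ for every $A$, that is, $E=E^V$.

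The reduction at the start of §3 gives the bijection for general $\mu$. The assertion about composition follows from (4.1) and associativity of tensor products. ∎

**Corollary 4.4.** *Let $\omega,\omega'$ be correspondence functors for $G$. The functors $\rtimes_\omega G$ and $\rtimes_{\omega'}G$ are naturally isomorphic only if $\omega=\omega'$. The natural endomorphisms of $\rtimes_\omega G$ correspond bijectively to the equivalence classes of unitary representations of $G$, and the invertible ones correspond to the characters.*

*Proof.* Take $C=D=\mathbb C$ in Theorem C. This gives the classification of endomorphisms, and characters clearly give invertible ones.

Suppose $E^V:\rtimes_\omega G\Rightarrow\rtimes_{\omega'}G$ has an inverse. This inverse is some $E^{V'}$, and $V\otimes V'\cong\mathbb C$ by injectivity. So $\dim V=1$.

Then $V\otimes A$ is invertible in $\mathbf C(G)$, so $A\rtimes_{\omega'}G$ acts faithfully on the left of $E^V_A=(V\otimes A)\rtimes_{\omega'}G$. By hypothesis, $A\rtimes_\omega G$ also acts faithfully. The two actions agree on $C_c(G,A)$, so the two norms are equal. ∎

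**Remark 4.5.** If $G$ is second countable, the constructions in §§3–4 produce separable algebras from separable ones. The same is true of Lemma 5.1 below. So for second countable groups, Theorems A and C also hold on the full subcategories of separable algebras.

## 5. Symmetric imprimitivity theorems

From now on $G=H\times K$. The actions of $H$ and $K$ on an algebra are written $\sigma$ and $\tau$.

### 5.1. The functors

We use the following results of Buss and Echterhoff [3, §2]. Let $\phi:C_0(T)\to\mathcal M(A)$ be nondegenerate and equivariant. For each crossed-product norm $\mu$, the space $\phi(C_c(T))A$, with the inner product
$$\langle\xi,\eta\rangle(h)=\Delta_H(h)^{-1/2}\xi^*\sigma_h(\eta),$$
completes to a Hilbert $A\rtimes_\mu H$-module $\mathcal F^H_\mu(A)$. By definition, $A^H_\mu=\mathcal K(\mathcal F^H_\mu(A))$. The pair $(A,\phi)$ is **saturated** for $H$ if $\mathcal F^H_u(A)$ is full, and then every $\mathcal F^H_\mu(A)$ is full. Saturation is automatic when $H$ acts freely and properly on $T$.

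For fixed $f\in C_c(T)$, inner products of elements of $\phi(f)A$ are supported in a fixed compact subset of $H$. The $L^1$-estimate then gives
$$\|\phi(f)a\|_{\mathcal F^H_\mu(A)}\le c_f\|a\|.\tag{5.1}$$

Let $\mu$ be a correspondence functor. Then $K$ acts on $A\rtimes_\mu H$ by functoriality, and diagonally on crossed products of correspondences. So $\rtimes_\mu H$ is a functor $\mathbf C(G)\to\mathbf C(K)$. The action $\tau$ on $\phi(C_c(T))A$ extends to a compatible action on $\mathcal F^H_\mu(A)$, which is strongly continuous by (5.1). For objects of $\mathbf S_T$, this module is therefore an isomorphism from $A^H_\mu$ to $A\rtimes_\mu H$ in $\mathbf C(K)$.

The fixed-point functor sends a morphism $Y:A\to B$ to
$$Y^H_\mu=\mathcal F^H_\mu(A)\otimes(Y\rtimes_\mu H)\otimes\mathcal F^H_\mu(B)^*.\tag{5.2}$$
For free actions and $\mu=r$, this is the functor of [12]. Indeed, $\mathcal F^H_r(A)$ is the dual of Rieffel's bimodule, and (5.2) then restates [12, Proposition 4.2]. The same constructions apply with $H$ and $K$ interchanged.

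**Lemma 5.1.** *The forgetful functor $\mathbf S_T\to\mathbf C(G)$ is an equivalence of categories.*

*Proof.* It is fully faithful by definition. Every $G$-algebra $A$ is isomorphic in $\mathbf C(G)$ to $B=A\otimes\mathcal K(L^2G)$, with $\operatorname{Ad}\lambda$ on the second factor. Fix $t_0\in T$, and define
$$\phi(f)=1\otimes m\big(g\mapsto f(t_0g^{-1})\big).$$
This homomorphism is equivariant. The space $\phi(C_c(T))B$ contains the dense subspace $B_c=(1\otimes m(C_c(G)))B$, so $\phi$ is nondegenerate. It remains to check saturation.

Let $\phi_H:C_0(H)\to\mathcal M(B)$ be multiplication by functions of the $H$-coordinate. Since $H$ acts freely and properly on itself, the inner products $\langle\phi_H(f)b,\phi_H(f')b'\rangle$, with $f,f'\in C_c(H)$ and $b,b'\in B$, span a dense subspace of $B\rtimes_uH$.

By (5.1) for $\phi_H$, it suffices to use $b,b'\in B_c$. Both arguments then lie in $B_c\subseteq\phi(C_c(T))B$. So $(B,\phi)$ is saturated for $H$. The proof for $K$ is the same. ∎

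### 5.2. Proof of Theorem B(1) and Theorem A

Define
$$A\rtimes_\omega G=(A\rtimes_\mu H)\rtimes_\nu K,\qquad A\rtimes_{\omega'}G=(A\rtimes_{\nu'}K)\rtimes_{\mu'}H.$$
Iterating full crossed products gives $A\rtimes_uG$, and iterating reduced ones gives $A\rtimes_rG$. So the norms $\omega$ and $\omega'$ lie between the reduced and full norms. For a correspondence $Y:A\to B$, we have
$$(Y\rtimes_\mu H)\rtimes_\nu K=Y\otimes_B(B\rtimes_\omega G).$$
Thus $\omega$, and likewise $\omega'$, is a correspondence functor for $G$.

By (5.2), the modules
$$\Theta_A=\mathcal F^H_\mu(A)\rtimes_\nu K,\qquad\Theta'_A=\mathcal F^K_{\nu'}(A)\rtimes_{\mu'}H$$
give natural isomorphisms $L\Rightarrow\rtimes_\omega G$ and $R\Rightarrow\rtimes_{\omega'}G$ on $\mathbf S_T$. By Lemma 5.1, each natural transformation $\rtimes_\omega G\Rightarrow\rtimes_{\omega'}G$ on $\mathbf S_T$ comes from a unique one on $\mathbf C(G)$.

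Theorem C now shows that the natural transformations $L\Rightarrow R$ are exactly
$$A\mapsto\Theta_A\otimes E^V_A\otimes(\Theta'_A)^*,\tag{5.3}$$
where $V$ is a unitary representation of $G$ admissible for $(\omega,\omega')$. The representation $V$ is unique up to equivalence. By Corollary 4.4, there is a natural isomorphism if and only if $\omega=\omega'$.

*The condition $\omega=\omega'$.* Suppose it holds. Let $A_0$ be an $H$-algebra, and put $A=A_0\otimes C_0(K)$, with $H$ acting on the first factor and $K$ on the second. Lemma 2.1 and the Stone–von Neumann theorem give
$$A\rtimes_\omega G=(A_0\rtimes_\mu H)\otimes\mathcal K(L^2K),\qquad A\rtimes_{\omega'}G=(A_0\rtimes_{\mu'}H)\otimes\mathcal K(L^2K),$$
as quotients of $(A_0\rtimes_uH)\otimes\mathcal K(L^2K)$. Hence $\mu=\mu'$, and by symmetry $\nu=\nu'$. Given these two equalities, $\omega=\omega'$ says exactly that $\mu$ and $\nu$ commute. This proves the criterion in Theorem B(1).

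*The classification.* Assume $\omega=\omega'$, so that every $V$ is admissible. Put
$$X(A)=\Theta_A\otimes(\Theta'_A)^*.\tag{5.4}$$
Naturality of $\Theta$ for the endomorphism $V\otimes A$ gives $\Theta_A\otimes E^V_A\cong L(V\otimes A)\otimes\Theta_A$. So (5.3) is $X^V$. By Corollary 4.4, it is invertible exactly when $V=\mathbb C_\chi$ for a character $\chi=\chi_H\chi_K$.

In that case, naturality of $X$ gives
$$X^V(A)\cong L(\mathbb C_{\chi_K}\otimes A)\otimes X(A)\otimes R(\mathbb C_{\chi_H}\otimes A).$$
Since $H$ acts trivially on $\mathbb C_{\chi_K}$, formula (5.2) gives $(\mathbb C_{\chi_K}\otimes A)^H_\mu\cong\mathbb C_{\chi_K}\otimes A^H_\mu$. The crossed product of this correspondence by $K$ is $[\hat\chi_K]$. Similarly, the last factor is $[\hat\chi_H]$. This completes the proof of Theorem B(1).

For free actions and reduced norms, (5.4) is the bimodule $X(A)$ of [12], by [12, Proposition 4.6]. Theorem A follows. ∎

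### 5.3. Proof of Theorem B(2)

The pairs $(u,u)$ and $(r,r)$ commute because either order of iteration gives $A\rtimes_uG$ and $A\rtimes_rG$, respectively. For arbitrary $\mu,\nu$, we claim that there are canonical surjections
$$(A\rtimes_\nu K)\rtimes_uH\to(A\rtimes_\mu H)\rtimes_\nu K\to(A\rtimes_\nu K)\rtimes_rH.\tag{5.5}$$

For the first, apply $\rtimes_\nu K$ to the $K$-equivariant inclusion $A\to\mathcal M(A\rtimes_\mu H)$. The resulting homomorphism of $A\rtimes_\nu K$ is covariant with the canonical unitaries of $H$, and we take the integrated form.

For the second, note that the regular representation $A\rtimes_\mu H\to\mathcal M(A\otimes\mathcal K(L^2H))$ is $K$-equivariant for $\tau\otimes\mathrm{id}$. By Lemma 2.1, it induces
$$(A\rtimes_\mu H)\rtimes_\nu K\to\mathcal M\big((A\rtimes_\nu K)\otimes\mathcal K(L^2H)\big).$$
On the canonical copies of $A$, $H$ and $K$, this agrees with the regular representation for the $H$-algebra $A\rtimes_\nu K$. This proves the claim.

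If $H$ is amenable, the composition in (5.5) is injective, so $\mu$ and $\nu$ commute. The case of amenable $K$ is symmetric. ∎

### 5.4. Induced algebras

For free actions, [12, Corollary 5.1] gives a natural isomorphism between
$$B\mapsto\operatorname{Ind}_H^T(B)\rtimes_rK\qquad\text{and}\qquad B\mapsto\operatorname{Ind}_K^T(B)\rtimes_rH$$
on $\mathbf C(G)$. These functors are the compositions of the functors $L$ and $R$ of Theorem A with $C_0(T)\otimes-$. Here the classification depends on $T$.

**Corollary 5.2.** *The natural transformations between these two functors correspond bijectively to the isomorphism classes of $G$-equivariant $C_0(T)$–$C_0(T)$ correspondences. The natural isomorphisms correspond to the equivariant imprimitivity bimodules, that is, to the elements of the equivariant Picard group of $C_0(T)$.*

*Proof.* Both functors are naturally isomorphic to $F_{C_0(T),r}$, through $\Theta$ and $\Theta'$. Apply Theorem C. ∎

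## 6. Full and reduced crossed products do not commute

Say that an action is **regular** if the canonical map from its full crossed product to its reduced crossed product is injective.

**Proposition 6.1.** *Let $H$ and $K$ be non-amenable locally compact groups. There is an $(H\times K)$-algebra $A$ on which the actions of $H$ and of $K$ are regular, but the action of $H\times K$ is not.*

For such an $A$,
$$(A\rtimes_uH)\rtimes_rK=A\rtimes_rG,\qquad(A\rtimes_rK)\rtimes_uH=A\rtimes_uG.$$
These are different quotients of $A\rtimes_uG$, and the same holds with $H$ and $K$ interchanged. So Proposition 6.1 proves Theorem B(3).

The groups need not contain free subgroups. In the spirit of Gaboriau–Lyons [10] and Gheysens–Monod [11], we use a random substitute. We need only the elementary first-moment criterion for transience of a tree-indexed random walk; see Benjamini–Peres [1]. We also use a standard square-integrability argument; compare [16].

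**Lemma 6.2.** *Let $\beta$ be an action of a locally compact group $\Lambda$ on a commutative $C^*$-algebra $B$. Call $f\in B$ square-integrable if the integrals of $\beta_t(|f|^2)$ over compact subsets of $\Lambda$ are uniformly bounded in norm. If the square-integrable elements generate $B$ as a closed ideal, then $\beta$ is regular.*

*Proof.* Let $(\pi,U)$ be a nondegenerate covariant representation on $\mathcal H$. For square-integrable $f$, the formula $(W_f\xi)(t)=\pi(f)U_t^*\xi$ defines a bounded operator $\mathcal H\to L^2(\Lambda,\mathcal H)$. Since $B$ is commutative, $W_f$ intertwines $(\pi,U)$ with the regular representation induced from $\pi$.

Suppose $x\in B\rtimes_u\Lambda$ vanishes in $B\rtimes_r\Lambda$. Then $W_f(\pi\rtimes U)(x)\xi=0$ for all $\xi$. This function of $t$ is continuous, so evaluating at $e$ gives $\pi(f)(\pi\rtimes U)(x)=0$. The elements $f$ generate $B$ as an ideal, so $(\pi\rtimes U)(x)=0$. ∎

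*Proof of Proposition 6.1.*

*Step 1: the step distribution.* There is a finite symmetric subset of $H$, containing $e$, whose uniform probability measure $\theta_0$ satisfies $\|\lambda_H(\theta_0)\|<1$. Otherwise, $L^2(H)$ would have almost invariant unit vectors for every finite subset of $H$. A weak-$*$ cluster point of their vector states would then be an invariant mean on $L^\infty(H)$.

Passing to a convolution power gives a finitely supported symmetric probability measure $\theta_H$ with $\|\lambda_H(\theta_H)\|<1/3$. Choose $\theta_K$ on $K$ in the same way. Put $\theta=\theta_H\times\theta_K$, and let $\Sigma\subseteq G$ be its support.

For compact $O\subseteq H$, we have
$$\theta_H^{*n}(O)\le c_O\|\lambda_H(\theta_H)\|^n,\tag{6.1}$$
and similarly for $K$. To see this, fix a compact neighbourhood $O_1$ of $e$, and note that
$$|O_1|\,\theta_H^{*n}(O)\le\langle\lambda_H(\theta_H)^n1_{O_1},1_{OO_1}\rangle.$$

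*Step 2: a tree-indexed walk.* Let $\Gamma$ be the free group on $a,b$. Let $Z$ be the set of maps $z=(z_H,z_K):\Gamma\to G$ such that $z(e)=e$ and
$$z(w)^{-1}z(ws)\in\Sigma\qquad(w\in\Gamma,\ s\in\{a,b\}).$$
Since the Cayley graph of $\Gamma$ is a tree, these increments identify $Z$ with $\Sigma^{\Gamma\times\{a,b\}}$. Give $Z$ the product $\mathbb P$ of copies of $\theta$.

The formula
$$(w^{-1}z)(w')=z(w)^{-1}z(ww')$$
defines an action of $\Gamma$ on $Z$. It permutes the increments, so it preserves $\mathbb P$. Since $\theta$ is symmetric, $z(w)$ has law $\theta^{*|w|}$.

Choose nonzero $\varphi_H\in C_c(H)$ and $\varphi_K\in C_c(K)$ with values in $[0,1]$. Put $O_H=(\operatorname{supp}\varphi_H)^{-1}\operatorname{supp}\varphi_H$, and define $O_K$ likewise. There are $4\cdot3^{n-1}$ reduced words of length $n\geq1$. So, by (6.1), the function
$$M(z)=\#\{w\in\Gamma: z_H(w)\in O_H\ \text{or}\ z_K(w)\in O_K\}$$
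has finite expectation. Fix $n_0$ such that $Z_0=\{z:M(z)\le n_0\}$ has positive measure.

For every $z\in Z$ and $x_K\in K$, we have
$$\#\{w:\ w^{-1}z\in Z_0,\ \ x_Kz_K(w)\in\operatorname{supp}\varphi_K\}\le n_0.\tag{6.2}$$
Indeed, fix $w_0$ in this set. Every $w$ in the set satisfies
$$(w_0^{-1}z)_K(w_0^{-1}w)=z_K(w_0)^{-1}z_K(w)\in O_K,$$
and $M(w_0^{-1}z)\le n_0$. The analogue of (6.2) holds for $H$.

*Step 3: the algebra.* In the $C^*$-algebra of bounded Borel functions on $Z$, let $B_0$ be the closed ideal generated by the functions $1_{wZ_0}$, $w\in\Gamma$. Regard $B=B_0\otimes C_0(G)$ as an algebra of functions on $Z\times G$. Define
$$(\beta_{(w,g)}f)(z,x)=f(w^{-1}z,\ g^{-1}x\,z(w)).$$
For each $w$, the Borel function $z\mapsto z(w)$ takes finitely many values, so these maps preserve $B$. The identity $z(ww')=z(w)\,(w^{-1}z)(w')$ shows that they form an action of $\Gamma\times G$. It is strongly continuous because $G$ acts by translation on $C_0(G)$.

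Let $f(z,x)=1_{Z_0}(z)\varphi_H(x_H)\varphi_K(x_K)$. By (6.2) and left invariance of Haar measure, we have pointwise
$$\sum_{w}|\beta_wf|^2\le n_0,\qquad\sum_w\int_H|\beta_{(w,h)}f|^2\,dh\le n_0\int_H\varphi_H(h^{-1})^2\,dh.$$
Thus $f$ is square-integrable for $\Gamma$ and for $\Gamma\times H$, and by symmetry for $\Gamma\times K$.

Each of these three groups is a direct factor of $\Gamma\times G$, so all $(\Gamma\times G)$-translates of $f$ are also square-integrable for each of them. These translates generate $B$ as a closed ideal. By Lemma 6.2, all three actions are regular.

Put $A=B\rtimes_u\Gamma=B\rtimes_r\Gamma$, with the induced action of $G$. Then
$$A\rtimes_uH=B\rtimes_u(\Gamma\times H)=B\rtimes_r(\Gamma\times H)=A\rtimes_rH,$$
and likewise for $K$.

*Step 4: the action of $G$ on $A$ is not regular.* By the Stone–von Neumann theorem,
$$B\rtimes_uG=B\rtimes_rG=\mathcal K(L^2(G,B_0)).$$
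The formula
$$(w\xi)(z,x)=\Delta_G(z(w))^{1/2}\,\xi(w^{-1}z,\ x\,z(w))$$
makes $L^2(G,B_0)$ a $\Gamma$-equivariant $(B\rtimes G)$–$B_0$ imprimitivity bimodule.

Suppose the action of $G$ on $A$ were regular. Interchanging the order of the crossed products shows that the action of $\Gamma$ on $B\rtimes G$ would be regular. An equivariant Morita equivalence induces compatible Morita equivalences of the full and of the reduced crossed products, so it preserves regularity. Hence $B_0\rtimes_u\Gamma=B_0\rtimes_r\Gamma$.

Now $B_0$ acts nondegenerately by multiplication on $L^2(\Gamma Z_0,\mathbb P)$, covariantly with the Koopman representation of $\Gamma$. This covariant representation would factor through $B_0\rtimes_r\Gamma$. The Koopman representation would then factor through $C_r^*(\Gamma)$. But it fixes the constant function $1$, which is nonzero because $\mathbb P(Z_0)>0$. This would make the free group $\Gamma$ amenable, a contradiction. ∎
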